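\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tow}{\mathit{tow}}
\newcommand{\St}{\mathit{Stable}}
\newcommand{\Same}{\mathit{Same}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\standout}[1]{\medskip\noindent{\bf #1:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}

\begin{document}
\title{Determinizing B\"uchi's Logic With Linear Blow-Up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"uchi complementation was invented in order to understand S1S, the monadic second-order logic of
infinite words. The main structural theorems about this logic are proved by translating formulas to
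automata and back. The most basic one is McNaughton's theorem, by which quantification over infinite
sets can be replaced by quantification over finite sets. The round trip increases the length of a
formula non-elementarily.

In this work we show that the blow-up is unnecessary. Every S1S formula of length $n$ is equivalent
to a formula of length $O(n)$ in \emph{retrospective normal form}: it guesses one position, and then
requires a property of the prefix read so far to hold infinitely often. In particular, S1S and weak
S1S are equally succinct. The translation takes polynomial time, builds no automaton, and maps
first-order formulas to first-order formulas. We also obtain linear bounds for uniformization, for
winning strategies in Church's synthesis problem, and for the reduction of the monadic logic of the
infinite tree to two quantifiers over infinite sets. Finally, we determine two limits. Without the
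guessed position, McNaughton's normal form is non-elementarily long. On words of countable ordinal
length $\alpha$, the translation to the weak logic is linear if $\alpha<\omega^\omega$ and is
necessarily non-elementary otherwise.
\end{abstract}

\maketitle

\section{Introduction}

The automata-theoretic approach to verification and synthesis began with the study of one logic,
S1S. B\"uchi introduced his automata, and complemented them, to show that S1S is decidable
\cite{Buc62}. McNaughton determinized them \cite{McN66}. It follows from his theorem that every S1S
property of an infinite word can be stated in terms of its finite prefixes, so that S1S is no more
expressive than its weak variant WS1S, in which quantified sets are finite. B\"uchi and Landweber
used determinization to solve Church's synthesis problem \cite{BL69}, and Rabin extended
complementation to infinite trees \cite{Rab69}.

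For automata, the cost of these operations has been studied closely. Safra determinized an
$n$-state B\"uchi automaton with $2^{O(n\log n)}$ states \cite{Saf88}. The rank-based
complementation of Kupferman and Vardi \cite{KV01} was refined to about $(0.76n)^n$ states
\cite{Sch09}, within a polynomial factor of Yan's lower bound \cite{Yan08}. Fogarty, Kupferman,
Wilke, and Vardi \cite{FKWV13} combined it with the slice-based approach \cite{KW08} and reached the
same bound with an automaton of a special shape, which they call retrospective. Their automaton
guesses a single position of the input. Everything else that it does is determined by the past.

For formulas, the known bounds are far weaker. An S1S formula of length $n$ may need an automaton
whose size is non-elementary in $n$ \cite{Mey75,Sto74}, and a weak formula that spells out the
transitions of this automaton is no smaller. Thomas gave a combinatorial proof of McNaughton's
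theorem that also applies to first-order logic \cite{Tho81}, but it lists the classes of a
congruence, and there are non-elementarily many of them. To our knowledge, no elementary translation
from S1S to WS1S has been given. There is also reason to expect that none exists. Several classical
normal forms of model theory, including the Feferman--Vaught decomposition, have non-elementary lower
bounds \cite{DGKS07}, and so does the elimination of set quantifiers over finite linear orders when
it is possible \cite{GS05}.

In this paper we prove that the translation is \emph{linear}, and that it can be given the shape of
the automaton in \cite{FKWV13}. Every S1S formula $\phi$ is equivalent to
\[
   \exists x\;\exists^\infty z\;\psi(x,z),
\]
where $\psi$ speaks only about the prefix that ends at $z$, and $|\psi|=O(|\phi|)$
(Theorem~\ref{thm:main}). Once $x$ is guessed, what remains is a deterministic B\"uchi condition.
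Thus the dependence on the future can be confined to one position for the entire logic, through any
number of nested complementations, at the price of one constant factor. If $\phi$ is first-order,
then so is $\psi$.

The obstacle is that quantifiers cannot simply be restricted to a prefix. A universal quantifier may
choose the end of the prefix and leave no room for a later witness. Closing the prefix into a loop
does not suffice either, since an inner quantifier may need a longer period than the outer ones. We
restrict each quantifier to choices that keep the loop \emph{stable}: the remaining quantifiers
cannot tell one pass through the loop from two. Under this restriction, all quantifiers can be
evaluated on the same finite prefix. Stability refers to an equivalence with non-elementarily many
classes, but we never need to name a class. We only need to say that two factors are equivalent, and
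this takes a formula of linear length.

The same formula yields linear versions of three further theorems. Every S1S relation has a
uniformization of linear length (Theorem~\ref{thm:unif}). Every realizable S1S specification has a
winning strategy that is defined by a WS1S formula of linear length (Corollary~\ref{cor:church}).
Over the infinite binary tree, every formula has an equivalent of linear length with only two
quantifiers over infinite sets (Theorem~\ref{thm:trees}). Without the bounds on length, these results
are classical \cite{Sie75,BL69,Rab69}; see \cite{RT07} for the definability of strategies. On the
negative side, the more familiar form of McNaughton's theorem, a Boolean combination of deterministic
B\"uchi conditions, has a non-elementary lower bound (Theorem~\ref{thm:bool}). Further, the linear
translation to the weak logic extends exactly to the countable ordinals below $\omega^\omega$
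(Theorem~\ref{thm:ord}).

Several of our tools are old. Ramsey factorizations are from \cite{Buc62}, the composition of types is
from \cite{She75}, and the merging argument of Lemma~\ref{lem:merge} is from \cite{McN66,Tho81}.
Finite representations of periodic words are studied in \cite{CNP93}. The sharing of repeated
subformulas, and the comparison of very long words by short formulas, were developed for proving
lower bounds on decision procedures \cite{Mey75,Sto74,FR79,CH90}; see \cite{HV22} for recent bounds
of this kind. What we add is the evaluation of formulas on stable loops, and the use of these tools
to bound the length of normal forms from above.

\section{Preliminaries}

A \emph{word} over a finite alphabet $\Sigma$ is a function from a countable ordinal, its length, to
$\Sigma$. Until Section~\ref{sec:limits} the reader may think only of finite words and
$\omega$-words. The factor of $w$ on the positions $p$ with $a\le p<b$ is $w[a,b)$. We identify a
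word over $\{0,1\}^m$ with $m$ sets of positions, its \emph{tracks}. Let $\tow(0)=1$ and
$\tow(h+1)=2^{\tow(h)}$.

\standout{Formulas}
Formulas are built from the atoms $x<y$, $x=y$, and $X(x)$ by $\neg$, $\wedge$, $\vee$, and
quantifiers over positions and over sets of positions. The connectives $\to$ and $\leftrightarrow$,
and equality of sets, are abbreviations. So is $\exists^\infty z\,\psi$, which stands for
$\forall t\,\exists z\,(t<z\wedge\psi)$. The \emph{length} $|\phi|$ is the number of symbols in
$\phi$, where a variable is one symbol. Writing variables in binary would add a logarithmic factor to
our bounds.

A \emph{specification} is a formula whose free variables are set variables $X_1,\ldots,X_m$. It is
evaluated in nonempty words over $\{0,1\}^m$. Free position variables can be exchanged for singleton
tracks, and back, at the cost of a constant factor. Conversion to prenex form also costs a constant
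factor, as does relativization to a set that is defined by a fixed formula. A formula is
\emph{first-order} if it has no set quantifiers. A \emph{weak} formula is one whose set quantifiers
range over finite sets; its free variables may still be infinite. The full and weak logics over
$\omega$-words are S1S and WS1S. A formula is \emph{$z$-bounded} if its quantifiers are restricted to
the positions up to and including $z$, and to sets of such positions. Over $\omega$-words, a
$z$-bounded formula has the same meaning in both logics.

\standout{Automata and Games}
We write NBW for nondeterministic B\"uchi word automaton. When the tracks of a specification are
divided into inputs $\bar X$ and outputs $\bar Y$, a \emph{strategy} computes the output letter at
each position from the input letters up to that position. It is \emph{winning} if every resulting
$\omega$-word satisfies the specification, which is then \emph{realizable}. The logic S2S is
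interpreted in the tree $\{0,1\}^*$, with the prefix order $<$ and the two child relations. A run of a
nondeterministic parity tree automaton is accepting if, on every branch, the least priority that
occurs infinitely often is even. We use automata only from Section~\ref{sec:var} on, and need the
following facts. The time bound holds because each of the $O(n)$ steps of the standard constructions
has elementary cost; see \cite{Tho97}.

\begin{theorem}\label{thm:classic}{\rm\cite{Buc62,BL69,Rab69}}
Each of the following can be done in time $\tow(O(n))$ for a specification of length $n$:
translating it from S1S to an NBW; deciding whether it is realizable and, if so, computing a
finite-state winning strategy; translating it from S2S to a nondeterministic parity tree automaton.
\end{theorem}

\standout{Sharing Subformulas}
Let $\delta(\bar\xi)$ be a formula with $r$ distinguished free variables $\bar\xi$. Its other free
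variables are \emph{parameters}. An \emph{instance} of $\delta$ is obtained by substituting variables
for $\bar\xi$. Many instances can share one occurrence of $\delta$, by a standard device \cite{FR79}.

\begin{lem}\label{lem:share}
Let $\beta$ be a Boolean combination of atoms and instances of $\delta$, of length $n$ when each
instance counts as one symbol. Over structures with at least two elements, $\beta$ is equivalent to
a formula of length $O(rn+|\delta|)$. If $\delta$ is first-order and $\bar\xi$ consists of position
variables, then this formula is first-order.
\end{lem}
\begin{proof}
Let the instances be $\delta(\bar a_1),\ldots,\delta(\bar a_s)$. Take new position variables
$t,g,g_1,\ldots,g_s$, rename $\bar\xi$ to new variables, and let $\beta'$ be $\beta$ with $g_i=t$ in
place of $\delta(\bar a_i)$. The formula is
\[
\exists t\,\exists g_1\cdots\exists g_s\Bigl(\beta'\wedge\forall\bar\xi\,\forall g\,
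\Bigl(\bigvee_i(\bar\xi=\bar a_i\wedge g=g_i)\to\bigl(g=t\leftrightarrow\delta(\bar\xi)\bigr)\Bigr)\Bigr).
\]
Its second conjunct says that, for every $i$, we have $g_i=t$ iff $\delta(\bar a_i)$.
\end{proof}

If $\delta$ has no parameters, then $\beta$ may also contain quantifiers: first convert it to prenex
form, treating the instances as atoms.

\section{Analyzing Formulas With Lassos}\label{sec:lassos}

In this section we show that a specification can be evaluated on a periodic word by inspecting only
two passes through the period, provided that these passes are sufficiently alike. Fix a prenex
specification
\[
   \phi=Q_1V_1\cdots Q_kV_k\;\theta
\]
with free variables $X_1,\ldots,X_m$, where $\theta$ is quantifier-free and the $V_j$ are distinct
position or set variables. For $0\le j\le k$, let $\phi_j=Q_{j+1}V_{j+1}\cdots Q_kV_k\,\theta$.

\subsection{Types}
A \emph{$j$-word} is a word over $\{0,1\}^{m+j}$, with tracks for $X_1,\ldots,X_m,V_1,\ldots,V_j$. It
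is \emph{proper} if every track that belongs to a position variable has exactly one $1$. The formula
$\phi_j$ can be evaluated in nonempty proper $j$-words. An \emph{expansion} of a $(j-1)$-word adds a
track for $V_j$. The track is arbitrary if $V_j$ is a set variable, and has at most one $1$ if $V_j$
is a position variable. We define equivalences $\equiv_j$ on $j$-words, starting from $j=k$.
\begin{itemize}
\item $u\equiv_k v$ iff $u$ and $v$ have the same subsequences of length at most two. Subsequences
need not be contiguous.
\item $u\equiv_{j-1}v$ iff every expansion of $u$ is $\equiv_j$-equivalent to an expansion of $v$,
and conversely.
\end{itemize}
These are the usual Ehrenfeucht--Fra\"iss\'e equivalences, adapted to the prefix of $\phi$. We verify
the properties that we need.

\begin{lem}\label{lem:types}
For every $j$, the following hold.
\begin{enumerate}[\rm(1)]
\item The relation $\equiv_j$ has finitely many classes, and equivalent words have the same
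subsequences of length at most two.
\item If $u_i\equiv_j v_i$ for all $i$, then $u_0u_1\cdots\equiv_j v_0v_1\cdots$, for both finite and
$\omega$-indexed products.
\item If $u\equiv_j v$ and $u$ is nonempty and proper, then so is $v$, and $u\models\phi_j$ iff
$v\models\phi_j$.
\end{enumerate}
\end{lem}
\begin{proof}
We use downward induction on $j$. For $j=k$, claim (1) is immediate. Claim (2) holds because a
subsequence of length two either lies in one factor or takes one letter from each of two factors.
Claim (3) holds because properness, and the truth of every atom in a proper word, can be read from
the subsequences of length at most two.

Assume the claims for $j$. The $\equiv_{j-1}$-class of a word is determined by the set of
$\equiv_j$-classes of its expansions. Equivalent words have some pair of equivalent expansions, and
erasing the last track gives the rest of (1). For (2), restrict an expansion of $u_0u_1\cdots$ to the
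factors and match each restriction by an expansion of $v_i$. If $V_j$ is a position variable, then at
most one restriction has a $1$ on the new track. By (1) the same is true of the matches, so their
product is an expansion of $v_0v_1\cdots$. It is equivalent to the given one by the hypothesis. For
(3), the first part follows from (1). By the hypothesis, matching expansions agree on properness
and, when proper, on $\phi_j$. Hence $u$ and $v$ agree on $\phi_{j-1}$.
\end{proof}

The number of classes may be non-elementary. Nevertheless, one short formula expresses all $k+1$
equivalences. It has a variable $\ell$ that selects $j$ by pointing at one of $k+1$ reference
positions $\ell_0,\ldots,\ell_k$.

\begin{lem}\label{lem:E}
There is a formula $E(\ell,a,b,c,d)$ of length $O(m+k)$, with parameters $X_1,\ldots,X_m$,
$V_1,\ldots,V_k$, and $\ell_0,\ldots,\ell_k$, that has the following property. Suppose that
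$\ell_0<\cdots<\ell_k$ and $\ell=\ell_j$, and let $w$ be the $j$-word given by
$X_1,\ldots,X_m,V_1,\ldots,V_j$. Then $E$ holds iff $w[a,b)\equiv_j w[c,d)$. If $\phi$ is first-order,
then so is $E$.
\end{lem}
\begin{proof}
For $1\le i\le k$, let $A_i$ and $B_i$ be new variables of the same sort as $V_i$. They supply the
track of $V_i$ on $[a,b)$ and on $[c,d)$, respectively. When they are position variables, $A_i(p)$
and $B_i(p)$ stand for $p=A_i$ and $p=B_i$. In this case $A_i$ supplies exactly the tracks on $[a,b)$
with at most one $1$, the empty track being given by $A_i=b$, and similarly for $B_i$. Let
\[
  \mathit{eq}(p,p')=\bigwedge_{i\le m}\bigl(X_i(p)\leftrightarrow X_i(p')\bigr)\wedge
  \bigwedge_{i\le k}\bigl(A_i(p)\leftrightarrow B_i(p')\bigr).
\]
Let $E_k$ say that for all $p\le q$ in $[a,b)$ there are $p'\le q'$ in $[c,d)$ such that
\[
  (p<q\leftrightarrow p'<q')\wedge\mathit{eq}(p,p')\wedge\mathit{eq}(q,q'),
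\]
and that for all $p'\le q'$ in $[c,d)$ there are such $p\le q$ in $[a,b)$. Then $E_k$ has length
$O(m+k)$ and expresses $\equiv_k$ for the two factors with the supplied tracks.

For $i=k,\ldots,1$, with $A,B,A',B'$ of the same sort as $V_i$, define
\[
  E_{i-1}=\forall A\,\forall B\,\exists A'\,\exists B'\,\forall A_i\,\forall B_i\;(M_i\to E_i),
\]
where $M_i$ is
\[
  (\ell_i\le\ell\wedge A_i=V_i\wedge B_i=V_i)\vee
  (\ell<\ell_i\wedge A_i=A\wedge B_i=B')\vee
  (\ell<\ell_i\wedge A_i=A'\wedge B_i=B).
\]
Each step adds a constant number of symbols, so $E=E_0$ has length $O(m+k)$.

Write $E_i[C,D]$ for $E_i$ with $A_i=C$ and $B_i=D$. If $i>j$, then $E_{i-1}$ is equivalent to
\[
  \forall A\,\exists B'\,E_i[A,B']\;\wedge\;\forall B\,\exists A'\,E_i[A',B],
\]
which is the step from $\equiv_i$ to $\equiv_{i-1}$. Thus $E_j$ expresses $\equiv_j$. If $i\le j$,
then $E_{i-1}$ is equivalent to $E_i[V_i,V_i]$. The remaining steps therefore supply the tracks
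$V_1,\ldots,V_j$ on both sides.
\end{proof}

Note that the two intervals may overlap, as each has its own variables for the added tracks.

\subsection{Stable Lassos}
A factorization $r_0r_1r_2\cdots$ into nonempty $j$-words is \emph{homogeneous} if
$r_0\equiv_j r_0r_1$ and $r_i\cdots r_{i'}\equiv_j r_1$ for all $1\le i\le i'$.

\begin{lem}\label{lem:ramsey}
Every product $t_0t_1t_2\cdots$ of nonempty $j$-words can be made homogeneous by grouping consecutive
factors.
\end{lem}
\begin{proof}
Color each pair $i<i'$ by the class of $t_i\cdots t_{i'-1}$. By Ramsey's theorem there is an infinite
monochromatic set $i_0<i_1<\cdots$. Cut the product before $t_{i_1},t_{i_2},\ldots$. Then $r_0$ ends
with the factor $t=t_{i_0}\cdots t_{i_1-1}$, and $t\equiv_j tr_1$ gives $r_0\equiv_j r_0r_1$.
\end{proof}

A \emph{$j$-lasso} is a triple $s=(u,v,v')$ of $j$-words in which $v$ and $v'$ are nonempty. Its
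\emph{trace} is $uvv'$, and its \emph{unrolling} is $s^\infty=uv^\omega$. The lasso is \emph{proper}
if its trace is, and it is \emph{stable} if
\[
   u\equiv_j uv\qquad\text{and}\qquad v\equiv_j v'\equiv_j vv'.
\]
An expansion of a lasso is an expansion of its trace, cut at the same two places. In a stable lasso,
$v$ and $v'$ contain the same letters. Hence:
\begin{equation}\label{eq:marks}
\text{if a track of a stable lasso has exactly one $1$, then this $1$ lies in $u$.}
\end{equation}
In particular, the unrolling of a proper stable lasso is proper.

The next lemma is the key step. It says that a stable lasso already has room for every choice that a
quantifier can make on its unrolling.

\begin{lem}\label{lem:round}
Let $s$ be a stable $(j-1)$-lasso.
\begin{enumerate}[\rm(1)]
\item If $s_1$ is a stable expansion of $s$, then $s_1^\infty$ is an expansion of $s^\infty$.
\item For every expansion $t$ of $s^\infty$, there is a stable expansion $s_1$ of $s$ such that
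$s_1^\infty\equiv_j t$.
\end{enumerate}
\end{lem}
\begin{proof}
Claim (1) is clear for a set variable, and follows from \eqref{eq:marks} for a position variable.

For (2), let $s=(u,v,v')$. Cut $t$ according to $u\,v\,v\cdots$, and use Lemma~\ref{lem:ramsey} to
group the pieces into a homogeneous factorization $t=r_0r_1r_2\cdots$. Then $r_0$ is an expansion of
$uv^p$ and $r_1$ is an expansion of $v^q$, for some $p\ge0$ and $q\ge1$. By stability,
$vv\equiv_{j-1}vv'\equiv_{j-1}v$, and so
\[
   uv^p\equiv_{j-1}u\qquad\text{and}\qquad v^q\equiv_{j-1}v\equiv_{j-1}v'.
\]
By the definition of $\equiv_{j-1}$, the words $u$, $v$, and $v'$ have expansions
\[
   u_1\equiv_j r_0,\qquad v_1\equiv_j r_1,\qquad v_1'\equiv_j r_1.
\]
Let $s_1=(u_1,v_1,v_1')$. If $V_j$ is a position variable, then $r_1$ has no $1$ on its track, since
$r_2\equiv_j r_1$ would have one too. So $v_1$ and $v_1'$ have none. In either case $s_1$ is an
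expansion of $s$. It is stable, because $u_1v_1\equiv_j r_0r_1\equiv_j r_0$ and
$v_1v_1'\equiv_j r_1r_2\equiv_j r_1$. Finally, $u_1v_1^\omega\equiv_j r_0r_1r_2\cdots$ by
Lemma~\ref{lem:types}(2).
\end{proof}

For a proper stable $j$-lasso $s$, we define $s\Vdash\phi_j$ as follows.
\begin{itemize}
\item $s\Vdash\phi_k$ iff the trace of $s$ satisfies $\theta$.
\item If $Q_{j+1}=\exists$, then $s\Vdash\phi_j$ iff $s_1\Vdash\phi_{j+1}$ for some proper stable
expansion $s_1$ of $s$.
\item If $Q_{j+1}=\forall$, then $s\Vdash\phi_j$ iff $s_1\Vdash\phi_{j+1}$ for every proper stable
expansion $s_1$ of $s$.
\end{itemize}

\begin{lem}\label{lem:force}
For every proper stable $j$-lasso $s$, we have $s\Vdash\phi_j$ iff $s^\infty\models\phi_j$.
\end{lem}
\begin{proof}
For $j=k$, the formula $\theta$ inspects only the values of position variables. By \eqref{eq:marks}
these lie in $u$, where the trace and the unrolling agree. Let $j<k$. Again by \eqref{eq:marks}, a
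stable expansion $s_1$ of $s$ is proper iff $s_1^\infty$ is. Lemmas~\ref{lem:round} and
\ref{lem:types}(3) then show that $\phi_{j+1}$ takes the same set of truth values on the proper
expansions of $s^\infty$ as on the unrollings of the proper stable expansions of $s$. The claim
follows by downward induction, for either quantifier.
\end{proof}

\begin{exa}
The specification $\forall V_1\exists V_2\,(V_1<V_2\wedge X_1(V_2))$ says that the letter $1$ occurs
infinitely often. It fails in every finite word, where $V_1$ can be the last position. Now consider a
stable lasso $(u,v,v')$ in which $v$ contains a $1$. A choice of $V_1$ that preserves stability lies
in $u$, and leaves $u$ equivalent to $uv$. The word $uv$ has a $1$ to the right of $V_1$, and hence so
does $u$. Stability thus prevents the universal quantifier from exploiting the end of the trace.
\end{exa}

\section{The Retrospective Normal Form}\label{sec:normal}

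We now turn Lemma~\ref{lem:force} into a formula. We then explain how infinitely many prefixes
certify that a lasso represents the whole input.

\subsection{Evaluating on a Prefix}
Positions $x<y<z$ in a word $w$ determine the lasso
\[
   s(x,y,z)=\bigl(w[0,x),\,w[x,y),\,w[y,z)\bigr).
\]
With $0$ denoting the first position, which is definable, its stability is expressed by
\[
   \St(\ell)=E(\ell,0,x,0,y)\wedge E(\ell,x,y,y,z)\wedge E(\ell,x,y,x,z).
\]

\begin{defi}\label{def:sharp}
Let $G_0=\St(\ell_0)$. For $1\le j\le k$, let $G_j$ be $\St(\ell_j)$ if $V_j$ is a set variable, and
$\St(\ell_j)\wedge V_j<z$ otherwise. Let $\Gamma_k=\theta$ and
\[
  \Gamma_{j-1}=\begin{cases}G_j\wedge\Gamma_j&\text{if }Q_j=\exists,\\
                            G_j\to\Gamma_j&\text{if }Q_j=\forall.\end{cases}
\]
Let $\Gamma$ be the result of applying Lemma~\ref{lem:share} to $G_0\wedge\Gamma_0$, with
$\delta=\St(\ell)$ and the single distinguished variable $\ell$. The formula $\phi^\sharp(x,y,z)$ is
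\[
  x<y<z\;\wedge\;\exists\ell_0\cdots\exists\ell_k\,
  \bigl(\ell_0<\cdots<\ell_k\;\wedge\;Q_1V_1\cdots Q_kV_k\;\Gamma\bigr),
\]
with every quantifier bounded by $z$.
\end{defi}

\begin{lem}\label{lem:sharp}
The formula $\phi^\sharp$ has length $O(|\phi|)$. It holds in an $\omega$-word iff $x<y<z$, $z\ge k$,
the lasso $s(x,y,z)$ is stable, and $s(x,y,z)^\infty\models\phi$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:E}, $\St$ has length $O(m+k)$. By Lemma~\ref{lem:share} with $r=1$, the length of
$\Gamma$ is $O(|\phi|)$. The reference positions exist iff $z\ge k$. Given such positions, $G_j$ says
that the lasso with the tracks $V_1,\ldots,V_j$ is stable and that $V_j$, if it is a position, lies
in the trace. The truth of $G_j$ does not depend on $V_{j+1},\ldots,V_k$, so their quantifiers can be
moved past $G_j$. After these moves, the formula states that $s(x,y,z)$ is stable and that
$s(x,y,z)\Vdash\phi_0$. Now apply Lemma~\ref{lem:force}.
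\end{proof}

\subsection{From Lassos to Words}
One stable lasso says nothing about the rest of the word. Infinitely many stable lassos that share
their first component do, even if their loops overlap. This is the merging argument of
\cite{McN66,Tho81}.

\begin{lem}\label{lem:merge}
Let $w$ be a $0$-word whose length is a limit ordinal, $x$ a position, and $v$ a $0$-word. Suppose
that for unboundedly many $y>x$ there is a position $z>y$ such that
\[
   w[x,y)\equiv_0 w[y,z)\equiv_0 w[x,z)\equiv_0 v.
\]
Then $w\equiv_0 w[0,x)\,v^\omega$.
\end{lem}
\begin{proof}
As the length of $w$ is countable, we can choose an unbounded sequence $y_1<z_1<y_2<z_2<\cdots$ of
such pairs. For every $i$,
\[
  w[y_i,y_{i+1})=w[y_i,z_i)\,w[z_i,y_{i+1})\equiv_0 w[x,z_i)\,w[z_i,y_{i+1})=w[x,y_{i+1})\equiv_0 v.
\]
Also $w[x,y_1)\equiv_0v$. The claim follows from Lemma~\ref{lem:types}(2).
\end{proof}

\begin{defi}
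A specification is in \emph{retrospective normal form} if it is
$\exists x\,\exists^\infty z\,\psi(x,z)$, where $\psi$ is $z$-bounded and implies $x<z$.
\end{defi}

\begin{theorem}\label{thm:main}
Every S1S specification $\phi$ is equivalent to a specification in retrospective normal form of length
$O(|\phi|)$. The normal form is computable in polynomial time, and is first-order if $\phi$ is.
\end{theorem}
\begin{proof}
Convert $\phi$ to prenex form, and let
\[
  \psi(x,z)=\exists y<z\;\bigl(\phi^\sharp(x,y,z)\wedge\neg\exists z'<z\;\phi^\sharp(x,y,z')\bigr).
\]
Fix an $\omega$-word $w$ and a position $x$. Call $y$ \emph{good for $x$} if $\phi^\sharp(x,y,z)$
holds for some $z$. Each good $y$ witnesses $\psi(x,z)$ for exactly one $z$, and each $z$ has finitely
many witnesses. So $\exists^\infty z\,\psi(x,z)$ holds iff infinitely many positions are good for $x$.

In one direction, assume that $w\models\phi$. By Lemma~\ref{lem:ramsey}, $w$ has a homogeneous
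factorization. Let $x$ be its first cut. For all later cuts $y<z$, the lasso $s(x,y,z)$ is stable, and
its unrolling is $\equiv_0$-equivalent to $w$ and thus satisfies $\phi$. By Lemma~\ref{lem:sharp},
every later cut is good for $x$.

In the other direction, assume that infinitely many $y$ are good for $x$. For infinitely many of them,
the factors $w[x,y)$ lie in one $\equiv_0$-class. Let $v$ be one of these factors. By
Lemma~\ref{lem:sharp}, the hypothesis of Lemma~\ref{lem:merge} holds and $w[0,x)\,v^\omega\models\phi$.
Hence $w\models\phi$.

The bound on the length follows from Lemma~\ref{lem:sharp}. All the formulas were given explicitly,
and none of them has a set quantifier unless $\phi$ has one.
\end{proof}

\begin{corollary}\label{cor:weak}
Every S1S specification $\phi$ can be translated in polynomial time to an equivalent WS1S
specification of length $O(|\phi|)$.
\end{corollary}

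\standout{Analysis}
The formula $\psi$ defines a regular language of finite words with a marked position. A deterministic
automaton for this language, read as a B\"uchi automaton that guesses the mark, is deterministic in
the limit and recognizes the models of $\phi$. Starting from $\neg\phi$, we get such an automaton for
the complement. These automata may be non-elementarily large, but their descriptions by $\psi$ are
linear. The three unbounded quantifiers $\exists\forall\exists$ cannot be reduced to two. With two, a
bounded matrix defines only $F_\sigma$ or $G_\delta$ sets, and ``$X_1$ is infinite and $X_2$ is
finite'' is neither.

\section{Variations on the Construction}\label{sec:var}

In this section we apply Lemma~\ref{lem:E} to uniformization, to synthesis, and to trees. By
Corollary~\ref{cor:weak}, over $\omega$-words we may use infinite sets freely and remove them at the
end.

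\subsection{Uniformization}
A specification $\sigma(\bar X,\bar Y)$ \emph{uniformizes} $\phi(\bar X,\bar Y)$ if $\sigma$ implies
$\phi$ and, whenever $\exists\bar Y\phi$ holds, exactly one $\bar Y$ satisfies $\sigma$. As in
\cite{LS98}, we choose the witness along a definable homogeneous factorization.

\begin{theorem}\label{thm:unif}
Every S1S specification $\phi(\bar X,\bar Y)$ is uniformized by a WS1S specification of length
$O(|\phi|)$, computable in polynomial time.
\end{theorem}
\begin{proof}
Let $\bar Y=Y_1,\ldots,Y_d$. Apply Section~\ref{sec:lassos} to a prenex form of $\exists\bar Y\phi$
that starts with $\exists\bar Y$. Then $\equiv_0$ compares words with tracks $\bar X$, while
$\equiv_d$ compares words with tracks $\bar X,\bar Y$ and respects $\phi$. Say that an infinite set of
positions is homogeneous for a word if cutting at these positions gives a homogeneous factorization.

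Fix $w=\bar X$. Choose $a_1<a_2<\cdots$ in turn, each as small as possible such that the positions
chosen so far are the first elements of a set that is homogeneous for $w$. Each requirement of
homogeneity involves finitely many cuts, so $H=\{a_1,a_2,\ldots\}$ is homogeneous for $w$. It is the
unique homogeneous set that contains the least element of its symmetric difference with every other
one. Let $w=w_0w_1\cdots$ be the corresponding factorization. Let $W$ consist of all $\bar Y$ such
that $(w,\bar Y)\models\phi$ and $H$ is homogeneous for $(w,\bar Y)$.

Suppose that $w\models\exists\bar Y\phi$. We claim that $W$ is nonempty. Cut a satisfying word at $H$,
and group the pieces into a homogeneous factorization $r_0r_1\cdots$. Erasing $\bar Y$ from $r_0$
gives a word equivalent to $w_0$. Erasing it from $r_1$ gives a word equivalent to every $w_i$ with
$i\ge1$. By $d$ successive expansions, we can therefore add tracks $\bar Y$ to $w_0$ to make it
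$\equiv_d$-equivalent to $r_0$, and to every other $w_i$ to make it $\equiv_d$-equivalent to $r_1$.
The resulting tracks are in $W$.

The set $W$ is also closed in the product topology. Indeed, homogeneity of $H$ is a conjunction of
conditions on finite prefixes, and when it holds, the truth of $\phi$ is determined by the first two
factors. So $W$ has a lexicographically least element. Let $\sigma$ say that $\bar Y$ is this element.
It needs a constant number of copies of $\phi$, of $E$, and of a formula of length $O(d)$ for the
lexicographic order. Now apply Corollary~\ref{cor:weak}.
\end{proof}

\subsection{Compressing Automata}
For synthesis we prove a general statement: the output of any automata construction that takes time
$\tow(O(n))$ can be described in length $O(n)$. The formula describes the construction, in place of
its result. The first step is to use $E$ as a yardstick in the sense of Meyer and Stockmeyer. For a
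set $A$ and a finite chain $I$, in a word or in the tree, let $A|I$ be the binary word that $A$ spells
along $I$.

\begin{lem}\label{lem:same}
For every $h\ge1$ there are an equivalence $\sim_h$ of finite index on $\{0,1\}^*$ and a formula
$\Same_h(A,I,B,J)$ of length $O(h)$ such that:
\begin{enumerate}[\rm(1)]
\item for finite chains $I$ and $J$, the formula holds iff $A|I\sim_h B|J$, in both the full and the
weak logic;
\item every word of length at most $\tow(h)$ is alone in its class.
\end{enumerate}
\end{lem}
\begin{proof}
We first claim that there is a constant $c$ such that every nonempty word $u$ of length at most
$\tow(h)$, with any number of tracks, is the only finite model of a specification of quantifier depth
at most $c(h+1)$. The length of this specification is irrelevant. The claim is clear for $h=0$. Let
$t=\tow(h)$ and $|u|\le2^t$. Cut $u$ into blocks of length $t$, the last one possibly shorter, and
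write distinct $t$-bit addresses on a new track of the full blocks. The resulting blocks
$b_1,\ldots,b_p$ are pairwise distinct. Take the specification which says that there are cuts and an
address track such that the first block is $b_1$, every block equal to $b_i$ with $i<p$ is followed by
a block equal to $b_{i+1}$, and every block equal to $b_p$ is last. Its only finite model is $u$. Its
depth exceeds that of the specifications for the $b_i$ by a constant, which proves the claim.

Let $\sim_h$ be $\equiv_0$ for $m=1$ and a prefix of $k=c(h+1)$ set variables. Equivalent words agree
on all specifications of depth at most $k$, since a position can be played as a singleton set, and
subsequences of length at most two determine which tracks are singletons and which atoms hold. The
empty word is alone in its class by Lemma~\ref{lem:types}(1). This proves (2).

For (1), take the formula of Lemma~\ref{lem:E}. Replace the two intervals by $I$ and $J$, and replace
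$X_1$ by the two given sets on the two sides. Delete the first disjunct of each $M_i$ and the
conditions on $\ell$. Quantified sets matter only on $I$ and $J$, so they may be taken finite.
\end{proof}

A \emph{program of size $n$} is a sequence $p=(p_1,\ldots,p_n)$ of numbers in $\{1,\ldots,n\}$. A
formula of length $n$ can be written as a program of size $O(n)$. A \emph{compiler} is a deterministic
Turing machine that halts within $\tow(O(n))$ steps on every program of size $n$. We represent its
output on an initial segment of $\N$ by a tuple $\bar T$ of finite sets, one for each output letter.

\begin{lem}\label{lem:out}
Fix a compiler. Given a program $p$ of size $n$, one can compute in polynomial time a weak formula
$\Out_p(\bar T)$ of length $O(n)$ that holds of finite sets $\bar T$ in $(\N,<)$ iff they represent the
output on $p$.
\end{lem}
\begin{proof}
We may assume that the machine has one tape and receives $p$ as $0^{p_1}1\cdots0^{p_n}1$. Write
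configurations as words with end markers, so that a step replaces a factor $\gamma$ containing the
state by $\gamma'$, for one of finitely many pairs $(\gamma,\gamma')$. Choose $h=O(n)$ such that all
configurations of the run have length at most $\tow(h)$.

The formula quantifies a constant number of finite sets, which spell a word
$C_0\#C_1\#\cdots\#C_t$. It compares factors by applying $\Same_h$ to each of these sets, and it makes
three assertions. First, $C_0$ is the initial configuration. To say this, quantify the positions
$0,1,\ldots,n$ and the $n$ runs of zeros in $C_0$, and use $\Same_h$ with empty sets to compare the
length of the $i$th run with that of $[0,p_i)$. Second, for all consecutive $C_i$ and $C_{i+1}$ there
are a pair $(\gamma,\gamma')$ and factorizations $C_i=\alpha\gamma\beta$ and
$C_{i+1}=\alpha'\gamma'\beta'$ in which $\alpha$ compares equal to $\alpha'$, and $\beta$ to $\beta'$.
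Third, $C_t$ is halting, and $\bar T$ represents a word that compares equal to its output.

By induction on $i$, the word $C_i$ is the $i$th configuration of the run: it is then short enough for
Lemma~\ref{lem:same}(2) to make the next comparisons exact. So the formula is correct. It has $O(n)$
symbols apart from $O(n)$ instances of $\Same_h$, and Lemma~\ref{lem:share} gives length $O(n)$.
\end{proof}

\begin{theorem}\label{thm:compress}
Fix a compiler that maps every program $p$ to an NBW $\A_p$ over $\{0,1\}^m$, where $m=p_1$. Given $p$
of size $n$, one can compute in polynomial time a WS1S specification of length $O(n)$ that defines
$L(\A_p)$.
\end{theorem}
\begin{proof}
Name the states of $\A_p$ by binary words of a common length $b\ge1$, at most the number of states. An
\emph{entry} is a tuple $(q,u_1,\ldots,u_m,q')$ of binary words of length $b$ such that $\A_p$ has a
path from $q$ to $q'$ on the word with tracks $u_1,\ldots,u_m$. Mark the entry as initial if $q$ is
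initial, and as accepting if some such path visits an accepting state. A second compiler prints the
table of all entries, with their marks and with separators. Let $\Out_p$ be its formula, and choose
$h=O(n)$ with $b\le\tow(h)$.

Consider the S1S specification that quantifies finite sets $\bar T$ satisfying $\Out_p$, a set $S$,
and a set of cuts dividing $\N$ into finite intervals $I_0,I_1,\ldots$. Say that $I_i$ \emph{matches}
the entry $(q,u_1,\ldots,u_m,q')$ if
\[
   S|I_i=q,\qquad X_1|I_i=u_1,\quad\ldots,\quad X_m|I_i=u_m,\qquad S|I_{i+1}=q'.
\]
The specification requires that every interval matches an entry, that $I_0$ matches an initial entry,
and that infinitely many intervals match accepting entries. Such sets exist iff $\A_p$ has an accepting
run: the set $S$ records every $b$th state of the run.

To express a match, quantify the $m+2$ consecutive fields of an entry in the table, and compare each
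with the corresponding word by $\Same_h$. Fields have length $b$, so the comparisons are exact. This
takes $O(m)$ symbols and $m+2$ instances of $\Same_h$. By Lemma~\ref{lem:share}, the specification has
length $O(n)$. Now apply Corollary~\ref{cor:weak}.
\end{proof}

Thus no formalism that has a compiler to NBWs is more succinct than WS1S by more than a constant
factor. The graph of a finite-state strategy is the language of an NBW, and so
Theorems~\ref{thm:classic} and \ref{thm:compress} give the following.

\begin{corollary}\label{cor:church}
Given an S1S specification $\phi(\bar X,\bar Y)$, one can compute in polynomial time a WS1S
specification $\sigma(\bar X,\bar Y)$ of length $O(|\phi|)$ with the following property. If $\phi$ is
realizable, then $\sigma$ defines the graph of a finite-state winning strategy. Otherwise $\sigma$ is
unsatisfiable.
\end{corollary}

\subsection{Infinite Trees}
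On trees, quantifiers over infinite sets cannot be removed altogether. Even one such quantifier in
front of a weak formula is too few. Weak formulas define Borel sets, while ``some branch meets $X_1$
infinitely often and no branch meets $X_2$ infinitely often'' is neither analytic nor co-analytic.
Two quantifiers suffice by Rabin's theorem, and they suffice at linear cost.

\begin{theorem}\label{thm:trees}
Every S2S specification $\phi$ can be translated in polynomial time to an equivalent specification
$\exists S\,\forall P\,\chi$, where $\chi$ is weak and has length $O(|\phi|)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:classic}, a compiler can produce a parity tree automaton for $\phi$. Name its states
by binary words of a common length $b\le\tow(h)$, where $h=O(|\phi|)$. Let the compiler print four
lists: the initial states, the transitions $(q,a,q_0,q_1)$ with $a\in\{0,1\}^m$, the states of even
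priority, and the pairs $(q,q')$ in which $q'$ has a smaller priority than $q$. The formula $\chi$
obtains this table on the branch $1^*$, by relativizing the formula of Lemma~\ref{lem:out}.

The chains $v01^*$, for $v\in\{0,1\}^*$, are pairwise disjoint. Say that the node $v$ \emph{carries}
the state $q$ if $S$ spells $q$ on the first $b$ nodes of $v01^*$. Every labeling of the tree by
states is represented by some $S$. For a field of the table that holds $q$, the node $v$ carries $q$
iff some finite initial part of $v01^*$ compares equal to the field under $\Same_h$. This is a weak
formula.

The formula $\chi$ says that the root carries an initial state, and that every node, its letter, and
its children agree with a listed transition. The letter is checked with $m$ variables for consecutive
positions of the table. Further, $\chi$ says that if $P$ is a branch, then infinitely many nodes of $P$
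carry some state $q$ of even priority such that, for every listed pair $(q,q')$, only finitely many
nodes of $P$ carry $q'$. Being a branch, and occurring infinitely often on a branch, are first-order
conditions. Then $\forall P\,\chi$ holds iff $S$ represents an accepting run. Apart from the definition
of the table, $\chi$ has $O(m)$ symbols and a constant number of copies of $\Same_h$.
\end{proof}

\section{Limits of the Construction}\label{sec:limits}

\subsection{The Guessed Position}
For a regular language $U$ of finite words, let $\lim U$ be the set of $\omega$-words with infinitely
many prefixes in $U$. McNaughton's theorem is often stated as follows: every S1S-definable language is
a Boolean combination of languages $\lim U$. In logical terms, it is defined by a Boolean combination
of formulas $\exists^\infty z\,\psi(z)$ with $\psi$ being $z$-bounded. This form has no guessed
position, and it cannot be made short.

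\begin{theorem}\label{thm:bool}
For every $h\ge1$ there is an S1S specification of length $O(h)$ whose language is not a Boolean
combination of fewer than $\tow(h)$ languages $\lim U$.
\end{theorem}
\begin{proof}
Let $N=\tow(h)$ and $c_a=0^a1$. Let $L$ consist of the words $c_{a_0}c_{a_1}\cdots$ in which all
$a_i\le N$ and $\limsup a_i$ is even. By Theorem~\ref{thm:compress}, $L$ has a specification of length
$O(h)$.

Suppose that $L$ is a Boolean combination of $\lim U_1,\ldots,\lim U_r$. We use the usual argument with
nested loops, in the product of complete deterministic automata for the $U_i$. Let $D_a$ be the graph
on its states whose edges read one of $c_0,\ldots,c_a$. Choose a reachable bottom strongly connected
component $K_N$ of $D_N$. For $a=N-1,\ldots,0$, choose a bottom component $K_a\subseteq K_{a+1}$ of
$D_a$. Let $w_a$ be a product of words among $c_0,\ldots,c_N$ whose run reaches $K_a$, then uses only
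edges of $D_a$, and uses each edge of $D_a$ in $K_a$ infinitely often.

The set of states that $w_a$ visits infinitely often grows with $a$, and hence so does
$\{i\mid w_a\in\lim U_i\}$. As $w_a\in L$ iff $a$ is even, the latter set grows strictly at every
step. Thus $r\ge N$.
\end{proof}

\subsection{Longer Words}
We finally ask how far Corollary~\ref{cor:weak} extends beyond $\omega$. The lower bound below is not
due to a lack of expressive power, as its specifications even have first-order equivalents.

\begin{theorem}\label{thm:ord}
Let $\alpha>0$ be a countable ordinal, and consider equivalence over words of length $\alpha$.
\begin{enumerate}[\rm(1)]
\item If $\alpha<\omega^\omega$, then every specification $\phi$ has a weak equivalent of length
$O(|\phi|)$, where the constant depends only on $\alpha$.
\item If $\alpha\ge\omega^\omega$, then for every $h\ge1$ there is a specification of length $O(h)$
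that has a first-order equivalent, but no weak equivalent of length at most $\tow(h)$.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of (1)]
We show by induction on $d$ that there is a linear translation that is correct on all nonempty words
of length below $\omega^{d+1}$. For $d=0$ the words are finite and there is nothing to do. Let $d\ge1$.
By translating and then relativizing, the hypothesis lets a weak formula evaluate any formula, at
linear cost, on a subword of length below $\omega^d$ whose positions are defined by a fixed formula with
parameters.

Write $w=w_1\cdots w_p\,w'$, where each $w_i$ has length $\omega^d$ and $w'$ is shorter and possibly
empty. This decomposition is defined by first-order formulas that depend only on $d$. The case $p=0$
is covered by the hypothesis, so let $p\ge1$. We take $\phi$ as in Section~\ref{sec:lassos}. A
\emph{system} consists of positions $x_i<y_i<z_i$ in each $w_i$, with at least $k$ positions before
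$z_1$. It is represented by three finite sets, and determines a lasso $s_i$ in each $w_i$. We claim
that $w\models\phi$ iff there is a system such that:
\begin{enumerate}[(a)]
\item for every $i$, the word $w_i$ satisfies the hypothesis of Lemma~\ref{lem:merge} for the position
$x_i$ and the word $v=w[x_i,y_i)$;
\item every $s_i$ is stable, and $s_1^\infty\cdots s_p^\infty\,w'\models\phi$.
\end{enumerate}
Indeed, (a) implies $w_i\equiv_0s_i^\infty$, and hence $w\equiv_0s_1^\infty\cdots s_p^\infty\,w'$.
Further, a system of stable lassos that satisfies (a) always exists. To find it, apply
Lemma~\ref{lem:ramsey} to the division of $w_i$ into factors of length $\omega^{d-1}$, let $x_i$ be the
first cut, and let $y_i<z_i$ be sufficiently late cuts.

In (a), each equivalence is expressed by $E$ on a proper prefix of $w_i$ that is long enough to contain
the positions involved and the reference positions. Such a prefix is shorter than $\omega^d$. So (a) has
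a weak formula of linear length.

For (b), apply Lemma~\ref{lem:round} to each $s_i$ separately, leave the expansion of $w'$ unchanged,
and combine the pieces by Lemma~\ref{lem:types}(2). Equivalent pieces agree on whether they contain the
value of a position variable. As in Lemma~\ref{lem:force}, it follows that $\phi$ holds in
$s_1^\infty\cdots s_p^\infty\,w'$ iff it holds in the product of the traces and $w'$ when each
quantifier is restricted to choices that keep all the lassos stable. Definition~\ref{def:sharp}
expresses this after three changes. The formula $\St(\ell)$ now ranges universally over the lassos of
the system. The condition $V_j<z$ becomes ``$V_j$ is none of the $z_i$.'' And the formula is evaluated
on the subword obtained by deleting from each $w_i$ the positions after $z_i$, with the system and the
starts of the factors as additional tracks. This subword is shorter than $\omega^d$, so the hypothesis
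gives a weak formula of linear length for (b) as well.
\end{proof}

\begin{proof}[Proof of (2)]
Consider a set $X$ of positions with the induced order. A \emph{limit} is an element of $X$ whose index
in $X$ is a limit ordinal. Its \emph{height} is the largest $e$ such that this index is a multiple of
$\omega^e$. The specification $\chi_h(X)$ says that $X$ has no last element, and that there are sets
$A$ and $D\subseteq X$ with two properties. First, for every limit $\lambda$ there is a least element
$\lambda'\ge\lambda$ of $D$, and there is no limit in $(\lambda,\lambda']$. The chain
$X\cap[\lambda,\lambda']$ is then finite, and we call the $\sim_h$-class of the word that $A$ spells on
it the \emph{color} of $\lambda$. Second, for every limit $\lambda$ there is $\mu<\lambda$ in $X$ such
that no limit in $(\mu,\lambda)$ has the color of $\lambda$. By Lemma~\ref{lem:same}, $\chi_h$ has
length $O(h)$.

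Let $N\ge\tow(h)$ be the number of $\sim_h$-classes of nonempty words. Suppose that $X$ has no last
element. We claim that $\chi_h$ holds iff no limit has height above $N$. Every limit is followed by
$\omega$ consecutive elements of $X$, so every coloring is represented by some $A$ and $D$. If the
heights are at most $N$, we color each limit by its height. Conversely, assume that a coloring has the
second property. We show by induction on finite $e\ge1$ that, if $\lambda$ has height at least $e$ and
$\mu<\lambda$ is in $X$, then $(\mu,\lambda]$ contains limits of at least $e$ colors. This is clear for
$e=1$. For the step, increase $\mu$ until the color of $\lambda$ does not occur in $(\mu,\lambda)$, and
apply the hypothesis to a limit of height at least $e-1$ in this interval. The claim follows. It shows
in particular that $\chi_h$ has a first-order equivalent.

For finite $e\ge1$, let $w_e$ be the word of length $\alpha$ in which $X$ consists of the first
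$\omega^e$ positions. Then $w_{N+1}\models\chi_h$ and $w_{N+2}\not\models\chi_h$. As
$\alpha\ge\omega^\omega$, in both words $X$ is followed by $\alpha$ zeros. Write $\approx_q$ for
agreement on all weak specifications of quantifier depth at most $q$. This relation is preserved by
finite products. So it suffices to show that constant words of lengths $\omega^e$ and $\omega^{e'}$
are $\approx_q$-equivalent whenever $e,e'\ge q$ are finite.

We follow the classical game argument for ordinals \cite{Ehr61}. The case $q=0$ is trivial. Let
$e,e'\ge q+1$, and mark a position or a finite set in the first word. The marks leave finitely many
gaps shorter than $\omega^e$, and a tail of length $\omega^e$. Write the length of each gap as a finite
sum of powers of $\omega$, and lower every exponent above $q$ to $q$. Replace the tail by one of length
$\omega^{e'}$. By the hypothesis, the new marked word is $\approx_q$-equivalent to the old one. Its
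gaps are shorter than $\omega^{q+1}$, so its length is $\omega^{e'}$, and it is a marking of the second
word. The argument is symmetric, which completes the induction. Hence every weak equivalent of
$\chi_h$ has quantifier depth above $N+1$.
\end{proof}

\section{Discussion}

We have shown that, over $\omega$-words, quantifiers over infinite sets add no succinctness beyond a
constant factor. The non-elementary cost of McNaughton's theorem comes from listing states or types,
and it disappears when the formula compares factors with one another. The retrospective shape that
\cite{FKWV13} found for the complement of one automaton is available for every formula at linear cost,
whereas the Boolean form of the theorem is not.

These results concern the length of formulas. They do not reduce the size of explicit automata, and
they do not speed up the decision procedure, which is non-elementary already for WS1S \cite{Mey75}. In
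particular, the strategy of Corollary~\ref{cor:church} is quick to write down but may be very expensive
to evaluate.

Two quantitative questions remain. The number of quantifier alternations in our normal form is
proportional to the number of quantifiers in $\phi$. We do not know whether a linear translation can
preserve the number of alternations up to an additive constant. Also, the constant in
Theorem~\ref{thm:ord}(1) is multiplied at each step of the induction on $d$. It would be interesting to
know whether length $O(|\phi|+d)$ suffices for words shorter than $\omega^d$.

\end{document}
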